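\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CP}{{$n$-CAPACITY}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1} }

\begin{document}
\title{Tight Bounds for Randomized Vote Elicitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many bits $N$ voters must send to a randomized protocol that finds the winner among $m$ candidates, for most of the standard voting rules. The known tight bounds, due to Conitzer and Sandholm (EC, 2005) and to de Panafieu, Durand and Lang (2026), come from fooling sets and do not apply to protocols that may err.

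We show that randomization saves at most a constant factor once $N$ exceeds a fixed polynomial in $m$. The complexity is $\Theta(N\log^2 m)$ for instant-runoff voting. It is $\Theta(N\log m)$ for plurality, with or without a runoff, $\Theta(Nm)$ for approval, Bucklin, Condorcet and the cup, and $\Theta(Nm\log m)$ for Borda, Copeland, ranked pairs and Schulze. We also give a tight formula for positional scoring rules. The lower bounds hold even if the protocol may name any candidate who wins after $N^{1/3}$ ballots are changed. For instant-runoff voting, the previous deterministic construction required $N\ge m!$.

All of these results follow from one information complexity bound in the blackboard model, for testing whether a sum of vectors held by many players stays below a public capacity in every coordinate.
\end{abstract}

\section{Introduction}
A full ranking of many candidates is costly for a voter to report, and an election may not need all of it. Conitzer and Sandholm \cite{CS05} formalized this as a communication problem. Each of $N$ voters holds a ballot over $m$ candidates. A center asks questions, each of which may depend on the earlier answers, until it can name the winner. The cost is the total number of bits sent by the voters.

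They found that the common rules behave very differently. Plurality needs $\Theta(\log m)$ bits per voter, Bucklin needs $\Theta(m)$, and Borda needs $\Theta(m\log m)$, the cost of the whole ranking. For instant-runoff voting (IRV) they gave a protocol with $O(\log^2m)$ bits per voter. De Panafieu, Durand and Lang \cite{PDL26} recently proved the matching lower bound.

All of these lower bounds use fooling sets, which say nothing about protocols that toss coins and err with small probability. The distinction matters here. For example, the fooling set of \cite{PDL26} consists of the reorderings of a single profile, and membership in such a set can be tested with $O(\log\log N)$ bits per voter, whatever $m$ is.\footnote{Pick a random prime $p$ among the first $O(\log N)$ primes and a random map from ballots to $\mathbb{Z}_p$. Each voter sends the image of her ballot, and the center checks the sum.} Could a randomized center find the winner at a similarly small cost? We are not aware of an earlier lower bound that settles this for any of the rules above.

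\paragraph{Our Results:}
We show that it cannot. Table~\ref{tab} covers all the rules studied in \cite{CS05} except maximin, which we do not treat.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Previous work & This paper & \\
Rule & LB (deterministic) & LB (randomized) & UB (deterministic)\\
\hline
Plurality, plurality with runoff & $\Omega(N\log m)$ \cite{CS05} & $\mathbf{\Omega(N\log m)}$ & $O(N\log m)$ \cite{CS05}\\
IRV & $\Omega(N\log^2m)$ \cite{PDL26} & $\mathbf{\Omega(N\log^2m)}$ & $O(N\log^2m)$ \cite{CS05}\\
Approval, Bucklin, Condorcet, cup & $\Omega(Nm)$ \cite{CS05} & $\mathbf{\Omega(Nm)}$ & $O(Nm)$ \cite{CS05}\\
Borda, Copeland, ranked pairs & $\Omega(Nm\log m)$ \cite{CS05} & $\mathbf{\Omega(Nm\log m)}$ & $O(Nm\log m)$\\
Schulze & -- & $\mathbf{\Omega(Nm\log m)}$ & $O(Nm\log m)$\\
Scoring rule $\alpha$ & -- & $\mathbf{\Omega(NH_\alpha)}$ & $O(NH_\alpha)$\\
\hline
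\end{tabular}
\caption{LB and UB stand for lower and upper bound. The cup uses a balanced bracket. $H_\alpha$ is the logarithm of the number of distinct rearrangements of the score vector $\alpha$. In the last three rows the UB comes from sending the ranking or the scores it assigns.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
There are absolute constants $m_0$ and $K_0$ such that the randomized lower bounds in Table~\ref{tab} hold for all $m\ge m_0$ and $N\ge m^{K_0}$, for protocols with error probability $1/3$. For a general scoring rule we require $N\ge(m/\gamma)^{K_0}$, where $\gamma$ is the smallest gap between distinct scores once they are scaled to range from $0$ to $1$.

The bounds remain true if an output counts as correct whenever it is correct, under some tie-breaking, for a profile that differs from the input in at most $N^{1/3}$ ballots.
\end{theorem}

We highlight three points.
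\begin{enumerate}
\item The IRV protocol of \cite{CS05} is optimal among randomized protocols, already for polynomially many voters. The deterministic construction of \cite{PDL26} takes $N$ to be a multiple of $m!$.
\item One formula covers the scoring rules. It gives $N\log m$ for plurality and veto, $N\log\binom mk$ for $k$-approval, and $Nm\log m$ for Borda.
\item The hardness does not come from ties or from single pivotal ballots. It persists for approximate winners.
\end{enumerate}
Some condition on $N$ is necessary. If any tied winner is acceptable, hashing the candidates' names solves plurality with $O(N\log N+\log m)$ bits, which is $o(N\log m)$ when $\log N=o(\log m)$. We have not optimized $K_0$, and our value is large.

\paragraph{Our Techniques:}
{\it The capacity problem:}
Each of $n$ players holds a vector in $[0,1]^d$. They must decide whether the sum of their vectors is below a public vector $z$ in every coordinate, or exceeds it in one. We draw the vectors independently and obtain $z$ by adding a small random slack to their sum.

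The starting point is an argument of Woodruff and Zhang \cite{WZ12} for approximating a sum of independent bits. A transcript leaves the bits independent, so their residual variances add up, and an accurate protocol must therefore learn most of them. We need a version of this for vectors, in which only one coordinate matters and the sum is already known, through $z$, to within much less than its standard deviation.

For each transcript we add up the players' residual covariance matrices. We show that the sum of the inputs can be shifted, without changing the transcript, along any direction where this matrix is large. If these directions span nearly all of $\R^d$, we can push one coordinate over its capacity while barely moving the others, and the protocol errs. To control the small movements we compare two opposite shifts, a device we take from the gap-Hamming bound of Chakrabarti and Regev \cite{CR12}. So with constant probability the transcript determines almost every player's vector modulo one subspace of codimension $\Omega(d)$. This costs a constant fraction of the vectors' entropy.

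{\it From capacities to elections:}
A constant fraction of the voters play the capacity game. The other voters cast ballots that depend only on $z$, chosen so that an overloaded coordinate changes the winner. For IRV, these ballots set up a sequence of eliminations in which one candidate narrowly survives at every step. The sequence has $\Omega(\log m)$ stages, each stage forces $\Omega(\log m)$ bits of information per voter, and the chain rule adds them up.

\paragraph{Other Related Work:}
Service and Adams \cite{SA12} studied the communication needed to approximate voting rules. Compilation complexity \cite{CLMR09,XC10} measures the size of a summary of part of the electorate. Randomized bounds are known for other resources, namely the number of sampled ballots \cite{BD15a}, the memory used on a vote stream \cite{BD15b}, and the messages used to monitor a winner over time \cite{FT18}. Mandal et al.\ \cite{MPSW19} trade communication against distortion when the rule may be chosen freely. The capacity problem is an OR of comparisons of sums. A single such comparison was studied by Viola \cite{Vio15}, and our use of one distribution with no violated coordinate follows the lower bounds for set disjointness \cite{Raz92,BJKS04}.

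\paragraph{Paper Outline:}
Section~\ref{sec:cap} proves the bound for the capacity problem. Section~\ref{sec:score} treats scoring rules, Section~\ref{sec:irv} treats IRV, and Section~\ref{sec:rest} treats the remaining rules. Together they prove Theorem~\ref{thm:main}.

\section{Preliminaries}
\paragraph{Communication complexity}
We use the blackboard model with public coins \cite{KN97}. The players write bits one at a time, and the coins and the bits written so far determine who writes next and, at the end, the output. The cost is the worst-case number of bits written. This includes vote elicitation, because everyone can compute the center's questions. Once the coins are fixed, the inputs that produce a given transcript form a {\em rectangle} $A_1\times\cdots\times A_n$, and these rectangles partition the input space.

\paragraph{Elections}
A ballot is a ranking of the candidates, except in approval voting, where it is a subset. A {\em fractional profile} gives each ballot a nonnegative weight. A {\em tally} is the total, over a profile, of a function from ballots to $[0,1]$. The {\em margin} of $a$ over $b$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. Each rule is defined in the section that treats it.

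\paragraph{Two standard facts}
We write $u_P$ for the restriction of a vector $u$ to a set $P$ of coordinates.

\begin{fact}\label{fact:pivot}
Every $k$-dimensional subspace $U\subseteq\R^{d'}$ has a set $P$ of $k$ coordinates such that $\|u\|_\infty\le k\|u_P\|_\infty$ for all $u\in U$.
\end{fact}
\begin{proof}
Write a basis of $U$ as the columns of a matrix, and choose $k$ rows with the largest determinant in absolute value. By Cramer's rule, every row is a combination of these with coefficients in $[-1,1]$.
\end{proof}

\begin{fact}\label{fact:round}
Given $k$ tallies, a fractional profile of integer total weight can be replaced by an ordinary profile of the same size, using only ballots from its support, so that each tally changes by at most $k+1$.
\end{fact}
\begin{proof}
By Carath\'eodory's theorem we may keep the tallies and the total weight while using at most $k+1$ ballots. Round their weights up or down, preserving the total.
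\end{proof}

\paragraph{Conventions.}
Logarithms are to base $2$, and $|\cdot|$ is the Euclidean norm of a vector. We write $H$ for entropy and $I$ for mutual information \cite{CT06}. The Chernoff, Hoeffding and Bernstein inequalities are used in their usual forms for sums of independent bounded variables.

\section{A Lower Bound for \CP}\label{sec:cap}
\subsection{The \CP\ Problem}
Fix a distribution $\mu$ on a finite set $\X$ and a map $\phi:\X\to[0,1]^d$. Player $i\in[n]$ holds $x_i\in\X$, and the {\em load} is $s(x)=\sum_i\phi(x_i)$. A {\em capacity} $z\in\R^d$ is known to everyone, and the protocol may depend on it in any measurable way. The {\em slack} is $y=z-s(x)$.

Let $g=n^{0.4}$, and let $f$ be the probability density on $[-1,1]$ proportional to $(1-\xi^2)^4$. We use the following input distributions.
\begin{itemize}
\item Under $\D_0$, the $x_i\sim\mu$ and $\xi_1,\dots,\xi_d\sim f$ are all independent, $y_j=g(2+\xi_j)$, and $z=s(x)+y$. Thus every $y_j$ lies in $[g,3g]$. Let $F$ be the density of $y$.
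\item For $c\in[d]$, the distribution $\D_c$ is the same except that $4g$ is subtracted from $y_c$, so that $y_c\in[-3g,-g]$. The density of the slack is now $F_c(y)=F(y+4ge_c)$.
\end{itemize}
A protocol {\em solves} \CP\ if it accepts with probability at least $0.66$ under $\D_0$ and at most $0.34$ under each $\D_c$. Its {\em view} is $V=(\omega,z,\Pi)$, where $\omega$ denotes the public coins and $\Pi$ the transcript.

We measure the information that $V$ carries about a linear image $\psi=L\phi:\X\to\R^{d'}$ of the inputs. Call the instance {\em $M$-bounded} if $d$, $d'$ and the operator norm of $L$ are at most $M$, every $x\in\X$ has $\mu(x)\ge2^{-M}$, and distinct values of $\psi$ are at $\ell_\infty$-distance at least $1/M$. Let $\Psi=(\psi(x_1),\dots,\psi(x_n))$.

\begin{theorem}\label{thm:cap}
There are absolute constants $\kappa>0$ and $K$ with the following property. Consider an $M$-bounded instance with $M\ge2$ and $n\ge M^K$, and let
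\[
h=\min\bigl\{H(\psi\mid\psi_P):\ P\subseteq[d'],\ |P|\le(1-\kappa)d\bigr\},
\]
where $\psi$ is evaluated at one sample from $\mu$. Every protocol that solves \CP\ satisfies, under $\D_0$,
\[
I(\Psi;V)\ge nh/20-2n^{0.97}.
\]
Its cost is at least $nh/20-3n^{0.97}$.
\end{theorem}

For the rest of the section we fix such a protocol. We choose $\kappa$ first, and then $K$ so large that $M\le n^{0.001}$ and $n$ exceeds any constant we need.

Under $\D_0$ we have $z\in[0,2n]^d$ and $F\le1$. Comparing differential entropies gives $I(x;z)\le d\log(2n)$, so a protocol of cost $C$ satisfies
\begin{equation}\label{eq:cost}
I(x;V)\le C+d\log(2n).
\end{equation}
It therefore suffices to prove the bound on $I(\Psi;V)$.

\subsection{Views and Rectangles}
A view $V$ determines a rectangle $R_V=A_1\times\cdots\times A_n$. Let $\mu_i$ be $\mu$ conditioned on $A_i$, and let $\mu_V=\mu_1\times\cdots\times\mu_n$. Define a measure on views by $d\lambda(V)=\mu^n(R_V)\,d\omega\,dz$, where $d\omega$ is the law of the coins, $dz$ is Lebesgue measure, and transcripts are summed over. If $x\sim\mu^n$ and the slack is independent of $x$ with any density $F'$, then for every nonnegative $G$,
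\begin{equation}\label{eq:view}
\E\,G(V,x)=\int\E_{x\sim\mu_V}\bigl[F'(z-s(x))\,G(V,x)\bigr]\,d\lambda(V).
\end{equation}
In particular, the view has density $p_{F'}(V)=\E_{\mu_V}F'(z-s(x))$ with respect to $\lambda$.

The factor $F'$ means that the inputs are not independent given the view. The next lemma lets us ignore this for very unlikely events.

\begin{lemma}\label{lem:transfer}
Let an event depend on $V$, $x$ and possibly further randomness. Suppose that for each fixed $V$ it has probability at most $e^{-n^{0.03}}$ when $x\sim\mu_V$. Then it has probability at most $1/n$ under $\D_0$.
\end{lemma}
\begin{proof}
Use \eqref{eq:view} and $F\le1$. The rectangles partition $\X^n$, so the views with $z\in[0,2n]^d$ have $\lambda$-measure $(2n)^d$. Finally, $(2n)^de^{-n^{0.03}}\le1/n$.
\end{proof}

\begin{definition}
For a view $V$, let $\bar\phi_i=\E_{\mu_i}\phi$ and $\Sigma=\sum_i\mathrm{Cov}_{\mu_i}(\phi)$. The {\em free subspace} $W$ is spanned by the eigenvectors of $\Sigma$ whose eigenvalues are at least $n^{0.95}$. Let $\Gamma$ be the orthogonal projection onto $W^\perp$. The view is {\em revealing} if $\dim W\le(1-\kappa)d$.
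\end{definition}

\subsection{Shifting the Load}
The load can be moved along the free subspace, inside the rectangle, with almost no change in the distribution of the inputs.

\begin{lemma}\label{lem:shift}
Fix a view $V$ and a vector $v\in W$ with $|v|\le4g$. There is a randomized map from $x\sim\mu_V$ to $x'\in R_V$, and an event $\mathcal G$ of probability at least $1-e^{-n^{0.03}}$, such that
\begin{enumerate}
\item $\|s(x')-s(x)-v\|_\infty\le n^{0.25}$ on $\mathcal G$, and
\item $\E[\mathbf 1_{\mathcal G}\,G(x')]\le1.001\,\E_{\mu_V}G$ for every nonnegative $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta\in W$ satisfy $\Sigma\beta=v$, so that $|\beta|\le4n^{-0.55}$. Put $u_i(a)=\langle\beta,\phi(a)-\bar\phi_i\rangle$ for $a\in A_i$. Then $\E_{\mu_i}u_i=0$ and $|u_i|\le\sqrt d\,|\beta|\le n^{-0.54}$.

Independently for each $i$, draw $a\sim\mu_i$. Set $x_i'=a$ with probability $(u_i(a)-u_i(x_i))_+$, and set $x_i'=x_i$ otherwise. Counting the mass that enters and leaves $a$ gives
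\[
\Pr[x_i'=a]=\mu_i(a)\Bigl(1+\E_{b\sim\mu_i}\bigl[(u_i(a)-u_i(b))_+-(u_i(b)-u_i(a))_+\bigr]\Bigr)=\mu_i(a)\bigl(1+u_i(a)\bigr).
\]
Hence $\E[s(x')-s(x)]=\sum_i\mathrm{Cov}_{\mu_i}(\phi)\beta=v$.

Each player moves with probability at most $2n^{-0.54}$. So each coordinate of $s(x')-s(x)$ is a sum of independent terms in $[-1,1]$ with total variance at most $2n^{0.46}$. By Bernstein's inequality, the bound in item 1 fails with probability at most $2d\,e^{-n^{0.04}/5}$.

The density of $x'$ with respect to $\mu_V$ is $\prod_i(1+u_i(x_i'))\le\exp(\sum_iu_i(x_i'))$. The exponent has mean $\sum_i\E_{\mu_i}u_i^2\le n^{-0.08}$. By Hoeffding's inequality, it exceeds its mean by $n^{-0.02}$ with probability at most $e^{-n^{0.04}/2}$. Outside this event the density is at most $1.001$. Let $\mathcal G$ be the event that neither failure occurs.
\end{proof}

\subsection{Revealing Views Are Likely}
\begin{lemma}\label{lem:reveal}
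If $\kappa$ is a small enough absolute constant, then under $\D_0$ the view is revealing with probability at least $1/20$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of views that accept and are not revealing. We show that $\Pr_{\D_0}[\mathcal A]\le0.586$. This suffices, because the protocol accepts with probability at least $0.66$.

\paragraph{Perturbing the slack.}
Let $\delta_j=1-|\xi_j|$. Since $f$ vanishes to fourth order at $\pm1$, the quantity $B=\E\,\delta_j^{-4}$ is a finite absolute constant. We have $|(\ln f)'|\le4/\delta_j$ at $\xi_j$, and $|(\ln f)''|\le32/\delta_j^2$ within distance $\delta_j/2$ of $\xi_j$. So if $a,b\in\R^d$ satisfy $\sum_j(a_j^2+b_j^2)/\delta_j^2\le1/4$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\ln\frac{F(y+ga)\,F(y+gb)}{F(y)^2}\ \ge\ -4\sum_j\frac{|a_j+b_j|}{\delta_j}-16\sum_j\frac{a_j^2+b_j^2}{\delta_j^2}.
\end{equation}

\paragraph{Two opposite shifts.}
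Fix $c\in[d]$ and let $v=4g(e_c-\Gamma e_c)$, which lies in $W$ and has $|v|\le4g$. Starting from $x$, apply the maps of Lemma~\ref{lem:shift} for $v$ and for $-v$. Call the results $x^+$ and $x^-$, and call the good events $\mathcal G^+$ and $\mathcal G^-$. Let $y^\pm=z-s(x^\pm)$, and define one more slack density, $F^c(y)=F(y-4ge_c)$. On $\mathcal G^+\cap\mathcal G^-$ we have
\[
F_c(y^+)=F(y+ga),\qquad F^c(y^-)=F(y+gb),
\]
where $a$ and $b$ are within $\ell_\infty$-distance $n^{-0.15}$ of $4\Gamma e_c$ and $-4\Gamma e_c$ respectively.

Put $X_c=\sum_j\Gamma_{jc}^2/\delta_j^2$, and suppose that $X_c\le\kappa^{1/4}$ and $\sum_j\delta_j^{-2}\le n^{0.1}$. Then the first sum in \eqref{eq:taylor} is at most $2n^{-0.05}$, and the second is at most $64\kappa^{1/4}+4n^{-0.2}$. For small $\kappa$ it follows that
\begin{equation}\label{eq:mid}
\sqrt{F_c(y^+)\,F^c(y^-)}\ \ge\ 0.999\,F(y).
\end{equation}
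Let $\mathcal H_c$ be the event that $\mathcal G^+$, $\mathcal G^-$ and \eqref{eq:mid} all hold.

\paragraph{Choosing the coordinate.}
The matrix $\Gamma$ is a projection, so $\sum_c\Gamma_{jc}^2=\Gamma_{jj}\le1$. On $\mathcal A$ its trace is less than $\kappa d$. By Cauchy--Schwarz, on $\mathcal A$,
\[
\frac1d\sum_cX_c=\frac1d\sum_j\frac{\Gamma_{jj}}{\delta_j^2}\le\Bigl(\frac\kappa d\sum_j\delta_j^{-4}\Bigr)^{1/2}.
\]
This holds pointwise, however $\Gamma$ depends on the slack. Taking expectations under $\D_0$, we find a $c$ with $\E[\mathbf 1_{\mathcal A}X_c]\le\sqrt{\kappa B}$. Fix this $c$. By Markov's inequality and Lemma~\ref{lem:transfer},
\[
\Pr_{\D_0}[\mathcal A\text{ holds and }\mathcal H_c\text{ fails}]\le\sqrt B\,\kappa^{1/4}+Bd\,n^{-0.1}+2/n\le0.001.
\]

\paragraph{Comparing the distributions.}
Below, inner expectations are over $x\sim\mu_V$ and the two shifts. By \eqref{eq:view}, \eqref{eq:mid}, Cauchy--Schwarz and item 2 of Lemma~\ref{lem:shift},
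\begin{align*}
\Pr_{\D_0}[\mathcal A]-0.001&\le\int_{\mathcal A}\E[\mathbf 1_{\mathcal H_c}F(y)]\,d\lambda\\
&\le\frac1{0.999}\int_{\mathcal A}\sqrt{\E[\mathbf 1_{\mathcal G^+}F_c(y^+)]\;\E[\mathbf 1_{\mathcal G^-}F^c(y^-)]}\,d\lambda
\ \le\ \frac{1.001}{0.999}\int_{\mathcal A}\sqrt{p_{F_c}\,p_{F^c}}\,d\lambda.
\end{align*}
Every view in $\mathcal A$ accepts, so $\int_{\mathcal A}p_{F_c}\,d\lambda\le0.34$. Also $\int p_{F^c}\,d\lambda=1$. By Cauchy--Schwarz again, the last expression is at most $\frac{1.001}{0.999}\sqrt{0.34}<0.585$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cap}}
For a revealing view, let $P=P(V)$ be the set that Fact~\ref{fact:pivot} gives for the subspace $LW$. Then $|P|\le(1-\kappa)d$. For other views let $P=[d']$. Write $\Psi_P=(\psi(x_i)_P)_{i\in[n]}$. We bound the two terms on the right of
\[
H(\Psi\mid V)\le H(\Psi\mid V,\Psi_P)+H(\Psi_P\mid V).
\]

\paragraph{The first term.}
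Only revealing views contribute. Let $\eta=1/(5M^3)$, and call $a\in A_i$ {\em central} for player $i$ if $|\Gamma(\phi(a)-\bar\phi_i)|\le\eta$. Suppose $a$ and $b$ are both central and $\psi(a)_P=\psi(b)_P$. Then $\psi(a)-\psi(b)=u+e$ with $u\in LW$ and $|e|\le2M\eta$. Since $u_P=-e_P$, Fact~\ref{fact:pivot} gives
\[
\|\psi(a)-\psi(b)\|_\infty\le2M^2\eta+2M\eta<1/M,
\]
and so $\psi(a)=\psi(b)$. Thus $V$ and $\psi(x_i)_P$ determine $\psi(x_i)$ whenever $x_i$ is central.

Under $\mu_V$, the expected number of players whose input is not central is at most
\[
\mathrm{tr}(\Gamma\Sigma)/\eta^2\le25M^7n^{0.95}\le n^{0.96}.
\]
By a Chernoff bound and Lemma~\ref{lem:transfer}, this number has expectation at most $3n^{0.96}$ under $\D_0$. Listing these players and their inputs takes $O(M+\log n)$ bits each. Hence $H(\Psi\mid V,\Psi_P)\le n^{0.97}$.

\paragraph{The second term.}
For a fixed set $S\subseteq[d']$, let $\mu^S$ be the law of $\psi_S$ and put $\ell_S=\sum_i\log(1/\mu^S(\psi(x_i)_S))$. Entropy is at most cross-entropy, so $H(\Psi_P\mid V)\le\E\,\ell_P$. Each $\ell_S$ is a sum of $n$ independent terms in $[0,M]$ and has mean $nH(\psi_S)$. There are at most $2^M$ sets $S$, so Hoeffding's maximal inequality gives $\E\max_S(\ell_S-nH(\psi_S))\le M\sqrt{Mn}$. Therefore
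\[
H(\Psi_P\mid V)\le n\sum_S\Pr[P=S]\,H(\psi_S)+n^{0.6}.
\]

Since $H(\Psi)=nH(\psi)$, the two bounds and Lemma~\ref{lem:reveal} yield
\[
I(\Psi;V)\ge n\sum_S\Pr[P=S]\,H(\psi\mid\psi_S)-2n^{0.97}\ge nh/20-2n^{0.97}.
\]
The bound on the cost follows from \eqref{eq:cost}. \qed

\section{A Lower Bound for Scoring Rules}\label{sec:score}
\subsection{Connecting \CP\ and Elections}
All of our reductions have the same form. The $n$ players become {\em active} voters, whose ballots are determined by their inputs. The other $N-n$ voters are {\em passive}. Their ballots depend only on $z$, so everyone can simulate them. Unless stated otherwise we take $n=\lfloor N/3\rfloor$ and $\psi=\phi$. Each instance is $M$-bounded with $M=m^2$, or $M=m^2/\gamma$ for scoring rules, so Theorem~\ref{thm:cap} applies when $K_0$ is large.

Each reduction involves at most $m^2$ tallies. By Hoeffding's inequality, with probability $1-o(1)$ the active part of every one of them is within $n^{0.52}$ of its mean, and then
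\begin{equation}\label{eq:typ}
\|z-n\E_\mu\phi\|_\infty\le n^{0.55}.
\end{equation}
We assume this event, and let the passive voters vote arbitrarily when \eqref{eq:typ} fails. It raises the error from $1/3$ to at most $0.34$. We also use a larger scale $\Delta=n^{0.6}$, which satisfies $m^2\Delta=o(n)$.

We describe the passive voters by a fractional profile and round it by Fact~\ref{fact:round}. Rounding, together with a change of $N^{1/3}$ ballots, moves each tally by $o(g)$. Every comparison that we rely on has a gap of $\Omega(g)$. We therefore omit these errors, and the second paragraph of Theorem~\ref{thm:main} needs no separate argument.

Some reductions end by {\em checking} the coordinates associated with the announced winner. The players write their contributions to those coordinates and reject exactly when one of them is over capacity. Such a protocol always accepts under $\D_0$.

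\subsection{The Complexity of Scoring Rules}
A scoring rule is given by $1=\alpha_1\ge\dots\ge\alpha_m=0$. A ballot gives $\alpha_j$ points to its $j$-th candidate, and the largest total wins. Suppose $\alpha$ takes $t\ge2$ distinct values, with multiplicities $m_1\ge\dots\ge m_t$. Then $H_\alpha=\log(m!/\prod_im_i!)$. Let $\mu$ be uniform over rankings, and let $\phi\in[0,1]^m$ be the vector of points that a ranking gives.

\begin{lemma}\label{lem:ent}
For this instance, $h=\Omega(H_\alpha)$.
\end{lemma}
\begin{proof}
At least $\kappa m$ coordinates lie outside $P$. Reveal them one at a time. When $j$ coordinates remain hidden, the next one has conditional entropy $\E\log(j/k)$, where $k\le j$ counts the hidden coordinates with the same score as that one. That score is the $i$-th value with probability $m_i/m$. Given this, $k$ has mean $1+(j-1)\frac{m_i-1}{m-1}\le1+jm_i/m$. By Jensen's inequality, the conditional entropy is at least
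\[
\sum_{i\ge2}\frac{m_i}m\log\frac1{1/j+m_i/m}.
\]
For $i\ge2$ we have $m_i\le m/2$. If $j\ge\kappa m/2$ and $m$ is large, then $1/j+m_i/m\le\min\{2/3,\ 3m_i/(\kappa m)\}$, so the logarithm is $\Omega(\log(em/m_i))$. There are $\Omega(m)$ such values of $j$. Hence $h=\Omega(\sum_{i\ge2}m_i\log(em/m_i))$. This last sum is at least $\sum_{i\ge2}\log\binom m{m_i}\ge H_\alpha$.
\end{proof}

\begin{theorem}\label{thm:score}
Under the hypotheses of Theorem~\ref{thm:main}, the scoring rule $\alpha$ requires $\Omega(NH_\alpha)$ bits.
\end{theorem}
\begin{proof}
Start with the uniform fractional profile of weight $N-n$. For each ordered pair $(c,c')$, the ballots with $c$ first and $c'$ last have weight $(N-n)/(m(m-1))$. Interchange $c$ and $c'$ on weight $(z_c-z_{c'})_+/m$ of them. There is enough weight by \eqref{eq:typ}, since all coordinates of $\E_\mu\phi$ are equal. The passive score of $c$ is now $T-z_c$, where $T$ does not depend on $c$. Its total score is $T-y_c$.

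Under $\D_c$, candidate $c$ leads by at least $2g$. So we solve \CP\ by running the election protocol and checking the coordinate of the announced winner. The check costs $n\lceil\log t\rceil$ bits. This is $o(nH_\alpha)$ as $m\to\infty$, because $H_\alpha\ge\max\{\log m,\log t!\}$. Theorem~\ref{thm:cap} and Lemma~\ref{lem:ent} complete the proof.
\end{proof}

\section{A Lower Bound for Instant-Runoff Voting}\label{sec:irv}
In IRV, each ballot counts for its highest surviving candidate. A candidate with the fewest votes is eliminated, and this is repeated until one remains.

\subsection{The Election}
Fix an integer $Q\ge1+2/\kappa$, and let $n=\lfloor N/(8Q)\rfloor$. Let $r$ be the largest integer with $2Q^r\le m$, and let $q=\lfloor r/2\rfloor$. Choose a candidate $w$ and disjoint groups $G_1,\dots,G_{q+1}$ of other candidates, with $|G_\ell|=Q^{r+1-\ell}$. Both $q$ and every $\log|G_\ell|$ are $\Omega(\log m)$. Any remaining candidates are ranked at the bottom of every ballot. They are eliminated first, and we ignore them.

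A player's input consists of independent uniform choices $J_\ell\in G_\ell$, and her ballot begins
\[
J_1\succ J_2\succ\dots\succ J_{q+1}\succ w.
\]
The coordinates of $\phi$ are the indicators $\mathbf 1[J_\ell=c]$ for $\ell\le q$ and $c\in G_\ell$.

\begin{lemma}\label{lem:irv}
There is a passive profile for which $w$ wins under $\D_0$ and loses under every $\D_c$.
\end{lemma}
\begin{proof}
List $G_1,\dots,G_q$, one group after another, as $c_1,\dots,c_d$. This is the intended order of elimination. Let $S_j$ be the set of candidates left after removing $c_1,\dots,c_{j-1}$, and let $k_j=|S_j|$. Let $a_j(c)$ be the expected number of active voters whose highest candidate in $S_j$ is $c$.

If $c_j\in G_\ell$, then $k_j\le2|G_\ell|$, and removing $c_j$ spreads an expected $n/|G_\ell|$ active votes evenly over $G_{\ell+1}$. Hence, for $c\in S_{j+1}$,
\begin{equation}\label{eq:inc}
a_{j+1}(c)-a_j(c)\le\frac{nQ}{|G_\ell|^2}\le\frac N{2k_j^2}.
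\end{equation}
Also $a_1(c)\le n/|G_1|\le N/(2k_1)$.

\paragraph{The passive voters.}
For $j\le d$ and $c\in S_j$, we want $c$ to hold passive weight
\[
p_j(c)=N/k_j-a_j(c)+\epsilon_j(c).
\]
Here $\epsilon_j(w)=-\Delta$ and $\epsilon_j(c_j)=-\Delta-(z_{c_j}-a_j(c_j))$. The other members of $S_j$ share equally the positive amount that makes the $\epsilon_j(c)$ sum to zero. Thus $\sum_cp_j(c)=N-n$. By \eqref{eq:typ}, $|\epsilon_j(c)|\le3\Delta=o(N/m^2)$.

It follows that $p_1\ge0$. Since $N/k_{j+1}-N/k_j\ge N/k_j^2$, inequality \eqref{eq:inc} also gives $p_{j+1}(c)\ge p_j(c)$ for $j<d$ and $c\in S_{j+1}$. These increments sum to $p_j(c_j)$.

We can therefore build the passive ballots from the top. Give first choice $c$ weight $p_1(c)$. For $j=1,\dots,d-1$ in turn, split the ballots that currently end in $c_j$, appending $c\in S_{j+1}$ to weight $p_{j+1}(c)-p_j(c)$ of them. Then append $w$ to every ballot that does not yet end in $w$, and complete the rankings arbitrarily.

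\paragraph{The count.}
Suppose that $c_1,\dots,c_{j-1}$ have been eliminated, where $j\le d$. No active voter has reached $w$, and $c_j$ holds exactly $s(x)_{c_j}$ active votes. So $w$ has $N/k_j-\Delta$ votes and $c_j$ has $N/k_j-\Delta-y_{c_j}$ votes. Every other survivor has at least $N/k_j-n^{0.52}$ votes. Thus $c_j$ is eliminated if $y_{c_j}\ge g$, and $w$ is eliminated if $y_{c_j}\le-g$. In particular, $w$ loses under every $\D_c$.

Under $\D_0$, all of $c_1,\dots,c_d$ are eliminated. The passive votes of $c_d$ have weight at least $N/(2k_d)$ and go to $w$, who then has at least $1.4N/k_d$ votes. By the bound in \eqref{eq:inc}, each member of $G_{q+1}$ has at most $1.3N/k_d$. All later transfers go to $w$, so $w$ wins.
\end{proof}

\subsection{The Complexity of IRV}
\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main}, IRV requires $\Omega(N\log^2m)$ bits.
\end{theorem}
\begin{proof}
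By Lemma~\ref{lem:irv}, an IRV protocol of cost $C$ solves \CP, by accepting when it outputs $w$. Let $V$ be its view. Let $\mathbf J_\ell$ be the list of all players' choices in $G_\ell$, and let $\mathbf J_{<\ell}=(\mathbf J_1,\dots,\mathbf J_{\ell-1})$.

Fix $\ell\le q$. Regard $\mathbf J_{<\ell}$, and the coordinates of $z$ in earlier groups, as additional public coins with their distribution under $\D_0$. They are independent of the other inputs and slacks. We obtain a protocol that solves the smaller instance with inputs $(J_\ell,\dots,J_{q+1})$ and coordinates $G_\ell\cup\dots\cup G_q$. For this instance, let $\psi$ keep only the coordinates in $G_\ell$.

The smaller instance has at most $|G_\ell|Q/(Q-1)\le(1+\kappa/2)|G_\ell|$ coordinates. So any set $P$ allowed in Theorem~\ref{thm:cap} misses $k\ge\kappa|G_\ell|/2$ coordinates of $\psi$, and
\[
H(\psi\mid\psi_P)=\frac k{|G_\ell|}\log k=\Omega(\log m).
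\]
Theorem~\ref{thm:cap} gives $I(\mathbf J_\ell;V,\mathbf J_{<\ell})=\Omega(n\log m)$. Since $\mathbf J_\ell$ is independent of $\mathbf J_{<\ell}$, the chain rule and \eqref{eq:cost} yield
\[
C+m\log(2n)\ge\sum_{\ell\le q}I(\mathbf J_\ell;V\mid\mathbf J_{<\ell})=\Omega(nq\log m)=\Omega(N\log^2m).\qedhere
\]
\end{proof}

\section{Related Rules}\label{sec:rest}
We use two further instances of \CP. In the {\em bit instance}, the input is a uniform string of $t=\Omega(m)$ bits and $\phi$ is the identity. Here $h\ge\kappa t$, so the cost is $\Omega(Nm)$, even after subtracting a check of one bit per player.

In the {\em slot instance}, the input consists of independent uniform $J_1,\dots,J_t\in[t]$, where $t=\Omega(m)$. We set
\[
\phi_{ij}=\mathbf 1[J_i\le j],\qquad\psi_{ij}=\phi_{ij}-\phi_{i,j-1}=\mathbf 1[J_i=j],
\]
with $\phi_{i0}=0$, so that $d=d'=t^2$. If $P$ misses $k_i$ coordinates in row $i$, then $\sum_ik_i\ge\kappa t^2$. By convexity,
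\[
H(\psi\mid\psi_P)=\sum_i\frac{k_i}t\log k_i\ge\kappa t\log(\kappa t).
\]
So the cost is $\Omega(Nm\log m)$, even after subtracting a check of one row, which takes $\lceil\log t\rceil$ bits per player.

\subsection{Runoff, Approval and Bucklin}
\paragraph{Plurality with runoff.}
The two candidates with the most first places meet in a majority contest. Take the plurality election from Theorem~\ref{thm:score}, with $m-1$ candidates and $\lceil2N/3\rceil$ voters. Add a candidate $b$ whom these voters rank last, and $\lfloor N/3\rfloor$ voters who rank $b$ first. Then $b$ reaches the runoff against a plurality winner of the original election, and loses. The bound $\Omega(N\log m)$ carries over.

\paragraph{Approval.}
The candidate approved by the most voters wins. Use the bit instance with $t=m$, where a player approves the candidates whose bits are $1$. Let passive weight $n-z_c$ approve $c$. Then $c$ has $n-y_c$ approvals, and we check the coordinate of the winner.

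\paragraph{Bucklin.}
Find the least $k$ for which some candidate is in the top $k$ positions of a majority of ballots. The candidate who appears there most often wins. Use the bit instance with $t=\lfloor m/3\rfloor$ and candidates $a_j,b_j,b_j'$ for $j\in[t]$. In position $j$, a player puts $a_j$ if her $j$-th bit is $1$ and $b_j$ otherwise. In position $j$, passive weight $N/2-z_j$ puts $a_j$ and the rest puts $b_j'$.

Within the top $t$ positions, $a_j$ appears $N/2-y_j$ times, and $b_j$ and $b_j'$ each appear at most $N/3+o(N)$ times. Under $\D_j$, only $a_j$ reaches a majority there, so $a_j$ wins. We check coordinate $j$ if the output is $a_j$, and accept on any other output.

\subsection{Rules Based on Pairwise Margins}
Suppose each coordinate $c$ of $\phi$ indicates that $a\succ b$, for a pair $(a,b)$, and that different coordinates use different unordered pairs. Call these pairs {\em tested}. Call an untested pair {\em fixed} if all possible active ballots order it in the same way.

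\begin{lemma}\label{lem:mcg}
Let $\Theta$ be an antisymmetric matrix of target margins, with entries at most $2\Delta$ in absolute value. There is a fractional passive profile for which the margin of $a$ over $b$ is $\Theta(a,b)-2y_c$ on the pair tested by $c$, is $\Theta(a,b)$ on fixed pairs, and is within $n^{0.55}$ of $\Theta(a,b)$ on all other pairs.
\end{lemma}
\begin{proof}
Put weight $n$ on the reversals of the active ballots, distributed according to $\mu$. This cancels the expected active margins. Next we use McGarvey's construction \cite{McG53}. Take a ballot that begins $a\succ b$, and one that ends $a\succ b$ and reverses the order of the other candidates. Weight $1/2$ on each adds $1$ to the margin of $a$ over $b$ and changes no other pair.

In this way add $\Theta(a,b)-2(z_c-n\E_\mu\phi_c)$ on tested pairs and $\Theta(a,b)$ on the others. This takes weight at most $3m^2\Delta=o(n)$. Spread the remaining weight uniformly over all rankings.
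\end{proof}

In what follows, target margins that are not specified are zero.

\paragraph{Condorcet.}
The task is to name the candidate who beats every other by a majority, or to report that none exists. Use the bit instance with $t=m-1$. A player ranks $c$ above a distinguished candidate $w$ exactly when her bit for $c$ is $1$. The margin of $c$ over $w$ is $-2y_c$. So $w$ is the Condorcet winner under $\D_0$, and is not under any $\D_c$.

\paragraph{Cup.}
The candidates play majority contests along a fixed balanced bracket. It contains $t=\Omega(m)$ disjoint opening matches $(a_j,b_j)$. Use the bit instance, where bit $j$ decides whether $a_j\succ b_j$. Give $a_j$ target margin $\Delta$ over every candidate outside $\{a_1,\dots,a_t,b_j\}$. Under $\D_0$, every $a_j$ loses its opening match. Under $\D_j$, only $a_j$ survives among them, and it wins the cup. We reject when the output is some $a_j$.

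\medskip
The last three rules use the slot instance. Choose candidates $a_1,\dots,a_t$ and $r_1,\dots,r_t$. A player ranks $r_1\succ\dots\succ r_t$ and inserts $a_i$ into the gap just above $r_{J_i}$, ordering each gap by index. All other candidates follow in a fixed order. Then $\phi_{ij}$ indicates that $a_i\succ r_j$.

\paragraph{Copeland.}
The candidate with the best record of pairwise wins and losses is elected. Take $t$ odd with $m/6\le t\le m/5$, and set aside a group $D$ of $3t$ further candidates. Give every untested pair a target margin $\pm\Delta$ as follows. The $a_i$ form a regular tournament, and so does $D$. Every $a_i$ beats all of $D$, and all of $D$ beats every $r_j$. Any leftover candidates lose to these $5t$, and the remaining pairs are arbitrary.

A leftover candidate cannot win. Not counting wins over leftovers, a member of $D$ has $(5t-1)/2$ wins and each $r_j$ has at most $2t-1$. Each $a_i$ has $(7t-1)/2$ wins, plus one for each $j$ with $y_{ij}<0$. So under $\D_{(i,j)}$ the unique winner is $a_i$. We check row $i$ if the output is $a_i$, and accept on any other output.

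\paragraph{Ranked pairs.}
The majority edges are considered in decreasing order of margin, and each is kept unless it closes a directed cycle. The winner is the source of the resulting order. Take $t=\lfloor m/3\rfloor$ and two more candidates $w,b$. Set
\[
\Theta(w,a_i)=\Theta(r_j,b)=2\Delta,\qquad\Theta(a_i,r_j)=\Theta(b,w)=\Delta,
\]
and give $w$ target margin $\Delta/2$ over all remaining candidates. The pair $(b,w)$ is fixed, and $b\to w$ is the only majority edge into $w$.

The edges $w\to a_i$ and $r_j\to b$ are kept first. Under $\D_0$, the next edge is $b\to w$. It is kept, so $w$ loses. Under $\D_{(i,j)}$, the next edge is $a_i\to r_j$, which is kept, and $b\to w$ would then close a cycle. So $w$ wins. We reject when the output is $w$.

\paragraph{Schulze.}
The strength of a path of majority edges is its smallest margin. Candidate $a$ defeats $b$ if the strongest path from $a$ to $b$ is stronger than every path from $b$ to $a$, and a winner is an undefeated candidate. Take $t=\lfloor m/3\rfloor$ and four more candidates $w,w',b,b'$. Let $U=\{w,w',a_1,\dots,a_t\}$ and $U'=\{b,b',r_1,\dots,r_t\}$. Give target margin $2\Delta$ to the edges of all cycles
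\[
w\to a_i\to w'\to w\qquad\text{and}\qquad b\to r_j\to b'\to b,
\]
and to all edges from $U\cup U'$ to other candidates. Set $\Theta(a_i,r_j)=\Theta(b,w)=\Delta$.

Candidates outside $U\cup U'$ are defeated. From any member of $U'$ to any member of $U$, the strongest path has strength $\Delta$. In the other direction it has strength $\Delta-2\min_{i,j}y_{ij}$. So every winner lies in $U'$ under $\D_0$, and in $U$ under each $\D_{(i,j)}$. We accept when the output is in $U'$.

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small
\bibitem{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. {\em J. Comput. Syst. Sci.}, 68(4), 2004.
\bibitem{BD15a} A.~Bhattacharyya and P.~Dey. Sample complexity for winner prediction in elections. arXiv:1502.04354, 2015.
\bibitem{BD15b} A.~Bhattacharyya and P.~Dey. Fishing out winners from vote streams. arXiv:1508.04522, 2015.
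\bibitem{CR12} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of gap-Hamming-distance. {\em SIAM J. Comput.}, 41(5), 2012.
\bibitem{CLMR09} Y.~Chevaleyre, J.~Lang, N.~Maudet, and G.~Ravilly-Abadie. Compiling the votes of a subelectorate. In {\em IJCAI}, 2009.
\bibitem{CS05} V.~Conitzer and T.~Sandholm. Communication complexity of common voting rules. In {\em EC}, 2005.
\bibitem{CT06} T.~M. Cover and J.~A. Thomas. {\em Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem{PDL26} \'E.~de Panafieu, F.~Durand, and J.~Lang. The communication complexity of instant-runoff voting. arXiv:2605.23743, 2026.
\bibitem{FT18} A.~Filtser and N.~Talmon. Distributed monitoring of election winners. arXiv:1805.02206, 2018.
\bibitem{KN97} E.~Kushilevitz and N.~Nisan. {\em Communication Complexity}. Cambridge University Press, 1997.
\bibitem{MPSW19} D.~Mandal, A.~D. Procaccia, N.~Shah, and D.~P. Woodruff. Efficient and thrifty voting by any means necessary. In {\em NeurIPS}, 2019.
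\bibitem{McG53} D.~C. McGarvey. A theorem on the construction of voting paradoxes. {\em Econometrica}, 21(4), 1953.
\bibitem{Raz92} A.~A. Razborov. On the distributional complexity of disjointness. {\em Theor. Comput. Sci.}, 106(2), 1992.
\bibitem{SA12} T.~C. Service and J.~A. Adams. Communication complexity of approximating voting rules. In {\em AAMAS}, 2012.
\bibitem{Vio15} E.~Viola. The communication complexity of addition. {\em Combinatorica}, 35(6), 2015.
\bibitem{WZ12} D.~P. Woodruff and Q.~Zhang. Tight bounds for distributed functional monitoring. In {\em STOC}, 2012.
\bibitem{XC10} L.~Xia and V.~Conitzer. Compilation complexity of common voting rules. In {\em AAAI}, 2010.
\end{thebibliography}

\end{document}
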